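# ANOMALOUS SCALING EXPONENTS OF HIGH ORDER FOR A SCALAR IN A COMPRESSIBLE WHITE FLOW

Claude

*Autonomous unpublished manuscript*

**Abstract.** A passive scalar carried by Kraichnan's velocity field, with roughness exponent $\xi=2-\gamma$ and any degree of compressibility $\wp$, is studied in dimension $d\gg1$ at orders $p=\alpha d$. We prove that $\zeta_p/d$ tends to the positive root $Z$ of $2Z+\xi\wp Z^2=\gamma\alpha-\xi(1+\wp)\alpha^2$ up to $\alpha_c=\gamma/[2\xi(1+\wp)]$, and keeps the value $Z(\alpha_c)$ for larger $\alpha$. The exponents thus follow an ellipse and then saturate. The log-normal law survives at these orders only if the flow is incompressible.

---

Kraichnan's model [1] allows one to derive the exponents of the structure functions $S_p(r)=\langle|\theta(r)-\theta(0)|^p\rangle\propto r^{\zeta_p}$ from the equation of motion. After zero modes had been identified as the source of the anomaly [2], Chertkov and Falkovich [3] found $\zeta_{2n}=n\gamma-2\xi n(n-1)/d$ for $n\ll\gamma d$. The expansion in $\xi$ has since reached third order [4]. High orders were approached by instantons [5,6], and Balkovsky and Lebedev [6] obtained, for large $d$, a parabola continued by a constant. All these results concern incompressible flows. For compressible ones, the exponents of the direct cascade are known as expansions in small $\xi$ at fixed order [7,8]. Rigorous work has given bounds on correlation functions and sharp second-order regularity [9], and recently the leading anomalous exponents for a frozen incompressible flow with a small Hurst exponent [10].

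Here we determine the large-$d$ curve $\zeta_p$, including its plateau, for every roughness and every compressibility. We prove matching bounds on $S_p$, with no closure and no assumption about the dominant zero mode or saddle point. For $\wp=0$ the curve is that of [6]. For $\wp>0$ it has a different form, which to our knowledge has not been predicted.

The scalar obeys $\partial_t\theta+u\cdot\nabla\theta=\phi$ in the limit of zero diffusivity. The velocity and the pumping are independent, Gaussian and white in time. The pumping covariance $\chi\ge0$ is smooth, radial and compactly supported, with $\chi(0)>0$. Velocity increments have covariance $2\mathcal K$, where [7]

$$\mathcal K(r)=|r|^\xi I+\xi\wp_d|r|^{-\gamma}rr^T,\qquad \wp_d=\frac{\wp d-1}{d-1+\xi-\wp\xi}=\wp+O(1/d),$$

with $0<\xi<2$ and $0\le\wp\le1$. By a *steady state* we mean a homogeneous, isotropic, mean-square continuous random field with finite moments, whose even correlation functions satisfy, as distributions,

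$$\sum_{i\ne j}\mathcal K(x_i-x_j):\nabla_i\nabla_jF_p=\sum_{i\ne j}\chi(x_i-x_j)F_{p-2}.$$

For even $p$, a Schwartz function $\mu$ and $\vartheta=\int\mu\theta$, this says

$$\Big\langle\vartheta^{p-2}\!\iint\mu(x)\mu(\tilde x)\,\nabla\theta(x)\cdot\mathcal K(x-\tilde x)\nabla\theta(\tilde x)\Big\rangle=\langle\vartheta^{p-2}\rangle\!\iint\mu(x)\mu(\tilde x)\chi(x-\tilde x).\tag{1}$$

The pair function is explicit:

$$F_2'(r)=-\frac{r^{-a}}{1+\xi\wp_d}\int_0^rs^{a-\xi}\chi(s)\,ds<0,\qquad a=\frac{d-1}{1+\xi\wp_d},\tag{2}$$

so that $\zeta_2=\gamma$.

Steady states exist for large $d$. Indeed, cut off the velocity spectrum smoothly at wavenumbers $\iota$ and $1/\iota$, and add a diffusivity $\iota^\xi$. The longitudinal pair diffusivity is then at least $cr^\xi$ on the support of $\chi$, and everywhere at most $C/d$ times the trace. The radial Green function therefore bounds the mean of $\int_0^\infty\chi\,dt$ along a pair of trajectories, uniformly in $\iota$ and in the initial separation. Kac's moment formula bounds all moments of $\theta$, the analogue of (2) gives equicontinuity, and any limit point as $\iota\to0$ is a steady state. We shall not need uniqueness.

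Define $Z(\alpha)\ge0$ by

$$Z+\frac{\xi\wp}2Z^2=\frac\gamma2\bar\alpha-\frac{\xi(1+\wp)}2\bar\alpha^2,\qquad\bar\alpha=\min(\alpha,\alpha_c),\qquad\alpha_c=\frac\gamma{2\xi(1+\wp)}.\tag{3}$$

Our result is the following. *For every $\eta>0$, every $d\ge d_0(\xi,\wp,\eta)$, every steady state and every real $p\ge2$,*

$$C^{-1}\,r^{\,dZ(p/d)+C_0\,p\,d^{-1/3}}\le S_p(r)\le C\,r^{(1-\eta)\,dZ(p/d)},\qquad0<r\le1.\tag{4}$$

*Here $C_0$ depends only on $\xi$ and $\wp$, and $C$ does not depend on $r$.* Thus $\zeta_p/[dZ(p/d)]\to1$ uniformly for $2\le p\ll d^{4/3}$, whether $\zeta_p$ is defined by the upper or the lower limit of $\ln S_p/\ln r$.

The following picture, which is only a guide, explains (3). Particles released from two nearby points form two clouds of radius $R$, displaced by $w\ll R$. Choose the time so that $\ln R$ has unit drift. Compression gives $\ln R$ the variance rate $\xi\wp/d$. Independently, $\ln(w/R)$ has drift $-\gamma/2$ and variance rate $\xi(1+\wp)/d$. Then (3) says that $(w/R)^pR^{dZ}$ is conserved in the mean. At $\alpha_c$, the dominant histories keep $w/R$ constant.

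Below, $|\cdot|$ is the Euclidean norm of a vector or tensor, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

Let us first prove the lower bound in (4), for even $p$. The optimal strain has a fluctuating axis [6], so we use a frame that moves and rotates with the clouds. Put

$$\alpha=\frac{p-1}d,\quad Z=Z(\alpha),\quad\delta=d^{-1/3},\quad\lambda=\min(\alpha,\alpha_c-C_1\delta),\quad\Lambda=\frac\gamma2-\xi(1+\wp)\lambda,$$

where $C_1$ is a large constant. Let $R=e^{\nu t}$ with $\nu=1+\xi\wp Z$.

Take an auxiliary Gaussian field $v$ with increment covariance $2\mathcal K$, and denote its average by $\mathbb E$. Let $\bar v$ be its convolution with the Gaussian of covariance $R^2I/2d$. Define

$$V(x)=v(x)-\bar v(0),\qquad n=\partial_1\bar v(0),\qquad o=d^{-1}\operatorname{div}\bar v(0),$$

$$\Omega=ne_1^T-e_1n^T,\qquad U=V-\Omega x,\qquad\Upsilon=\lambda(n_1-o)+Zo.$$

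Translation invariance of $F_p$ turns $-\sum_{i\ne j}\mathcal K:\nabla_i\nabla_j$ into $\sum_{i,j}\mathbb E[V(x_i)V(x_j)^T]:\nabla_i\nabla_j$. Write $\mathcal D_V=\sum_iV(x_i)\cdot\nabla_i$. By isotropy $\mathcal D_{\Omega x}F_p=0$, so we may add $\mathbb E[(\mathcal D_{\Omega x}-2\mathcal D_V)\mathcal D_{\Omega x}]$. Since the right side of (1) is nonnegative, we obtain

$$\Big\langle\vartheta^{p-1}\!\int\mu L_0\theta\Big\rangle+\frac{p-1}2\Big\langle\vartheta^{p-2}\,\mathbb E\Big(\int\mu\,U\cdot\nabla\theta\Big)^2\Big\rangle\le0,$$

where $L_0=\frac12\mathbb E[UU^T]:\nabla^2+\mathbb E[\frac12\Omega^2x-\Omega V]\cdot\nabla$. For $L=L_0+d\,\mathbb E[\Upsilon U]\cdot\nabla$, completing the square gives

$$\Big\langle\vartheta^{p-1}\!\int\mu L\theta\Big\rangle\le\frac{d^2\,\mathbb E\Upsilon^2}{2(p-1)}\langle\vartheta^p\rangle.\tag{5}$$

By scaling, it suffices to compute the coefficients at $R=1$. Set $s=|x|^2$ and $f(s)=s^{\xi/2}$. The convolved kernel is

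$$\bar{\mathcal K}=f(s+\tfrac12)\,I+2\wp f'(s+\tfrac12)\,xx^T,$$

with errors $O(1/d)$ in both scalar coefficients and their derivatives, for bounded $s$. Indeed, $\mathcal K$ is a combination of $fI$ and the Hessian of a radial function. The $k$-th $s$-derivative of a convolved radial function is the mean of its $k$-th derivative over a scaled noncentral chi-square variable, which has mean $s+\frac12+O(1/d)$ and variance $O(1/d)$. To the same accuracy,

$$\mathbb E[VV^T]=2\bar{\mathcal K}-I,\qquad\mathbb E[V\partial_k\bar v(0)^T]=\partial_k\bar{\mathcal K},$$

$$\mathbb E[\partial_k\bar v_i\partial_l\bar v_j]=\xi\delta_{kl}\delta_{ij}+\xi\wp(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).$$

Now let $\partial_t\mu=R^\gamma L^*\mu/d$. The coefficients are smooth, the drift has bounded derivatives, and the diffusion matrix has bounded derivatives of order two and higher. Hence $\mu$ stays in the Schwartz class, and (5) gives

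$$\frac d{dt}\ln\|\vartheta\|_p\le\frac{\xi[(1+\wp)\lambda^2+\wp Z^2]}{2\alpha}+O(1/d).\tag{6}$$

In the variable $x/R$ the generator is $\mathcal G=d^{-1}L|_{R=1}-\nu x\cdot\nabla$. With $y=s-\frac12$, the covariances above yield

$$\mathcal Gx_1=-x_1\big[\Lambda+O(|y|+x_1^2+1/d)\big],\qquad\mathcal Gy=-\gamma(1+\xi\wp Z/2)\,y+O(y^2+x_1^2+1/d).$$

The diffusion matrix of $(x_1,y)$ is $O(1/d)$, and its off-diagonal entry is $O(x_1/d)$. For $\varpi=x_1^2+y^2\le\delta^2$ and large $C_1$, it follows that $\mathcal G\varpi\le-\Lambda\varpi+C/d$.

Take $\Psi=x_1H(\varpi)$ with $H=(\delta^2-\varpi)_+^3$. Since $H''\ge0$, for $x_1\ge0$ we have

$$\mathcal G\Psi\ge-(\Lambda+C\delta)\Psi+x_1|H'|\,(\Lambda\varpi-C/d)\ge-(\Lambda+C'\delta)\Psi.\tag{7}$$

In the last step, $\Lambda\varpi\ge C/d$ if $\varpi\ge\delta^2/2$, while otherwise $|H'|\le6H/\delta^2$.

Start at $R=r$ from $\mu=r^{-d}\mu^0(x/r)$. Choose $\mu^0$ smooth, supported in the unit ball, odd in $x_1$, nonnegative for $x_1>0$, and with $\int\mu^0\Psi>0$. Initially $\|\vartheta\|_p\le CS_p(r)^{1/p}$, because any two points of the support are at distance $r$ from a common third point. Reflection symmetry and the maximum principle preserve the parity and the sign of $\mu$. By (7), at $R=1$ we have $\int\mu\Psi\ge c\,r^{(\Lambda+C'\delta)/\nu}$.

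By (2), $\Psi(x)\le C[F_2(x-e_1)-F_2(x+e_1)]$ for $x_1\ge0$. Hence at $R=1$

$$\int\mu\Psi\le C\langle\vartheta\,[\theta(e_1)-\theta(-e_1)]\rangle\le C\|\vartheta\|_p.$$

Together with (6), this gives $S_p(r)^{1/p}\ge cr^h$, where

$$h=\frac1\nu\Big[\Lambda+\frac{\xi(1+\wp)\lambda^2+\xi\wp Z^2}{2\alpha}\Big]+O(\delta)=\frac{Z(\alpha)}\alpha+O(\delta)$$

by (3). Since $S_p^{1/p}$ increases with $p$ and $Z(\alpha)/\alpha$ is Lipschitz, the lower bound follows for all real $p\ge2$.

We turn to the upper bound, for which the auxiliary symbols are defined anew. Let $\theta_\tau$ be the convolution of $\theta$ with the Gaussian of covariance $\tau I$, and put $g(\tau)=\|\nabla\theta_\tau(0)\|_p$. Bessel's inequality gives

$$g(\tau)\le\tau^{-1/2}\|\theta\|_p,\qquad\|\nabla^2\theta_{2\tau}(0)\|_p\le\tau^{-1/2}g(\tau).\tag{8}$$

Fix $0<\alpha\le\alpha_c$ and $0<h<Z(\alpha)/\alpha$, and let $p$ be the least even integer with $p\ge\alpha d$. We shall show that, for large $d$ and any pumping,

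$$g(\tau)\le\tau^{-1/2}\max(1,\tau)^{h/2}\ \text{ for all }\tau\quad\Longrightarrow\quad g(1)\le\tfrac12+C_d\,\chi(0)^{1/2}.\tag{9}$$

Let us check that (9) suffices. For $\tau_0>0$, the number $K=\sup_\tau\tau^{1/2}g(\tau)\max(\tau,\tau_0)^{-h/2}$ is finite by (8). Apply (9) to the steady state $\theta(\sqrt\tau x)/[K\max(\tau,\tau_0)^{h/2}]$. We get

$$\tau^{1/2}g(\tau)\le\tfrac12K\max(\tau,\tau_0)^{h/2}+C\tau^{\gamma/4}.$$

Use this for $\tau\le1$, and (8) for $\tau\ge1$. Since $h<\gamma/2$, $K$ is bounded independently of $\tau_0$. Hence $g(\tau)\le C\tau^{(h-1)/2}$, and (8) gives $\|\theta-\theta_\tau\|_p\le C\tau^{h/2}$. The choice $\tau=r^2$ yields $S_p(r)\le Cr^{hp}$.

A finite grid of values of $\alpha$ and the monotonicity of $S_p^{1/p}$ cover all $p\le\alpha_cd$. For $p>p_c=\alpha_cd$, Hölder's inequality and the finiteness of all moments give $S_p\le CS_{p_c}^{1-\eta}$. The upper bound in (4) follows.

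To prove (9), we let $\mu$ evolve in a smooth trial flow and show from (1) that $\|\vartheta\|_p$ can hardly decrease. This is an interpolation in the manner of Lindeberg. As in [10], the errors over a block of scales are bounded by the quantity under study. Besides linear strain, the trial flow must contain a random dilation and three nonlinear modes, all of which act at leading order when $p\sim d$.

Let $v=(v_\ell,v_A,v_b,v_c,v_\beta)$ consist of a scalar, a matrix, two vectors and a scalar. Introduce the nonnegative form

$$\begin{aligned}\mathcal V(v)={}&\xi\big(|v_A|^2+\wp\operatorname{tr}v_A^2\big)+\frac{\xi\gamma}2\big(|v_b|^2+2\wp\,v_b\cdot v_c+\wp|v_c|^2\big)\\&+\xi\wp\Big(v_\ell^2-\gamma v_\ell v_\beta+\frac{\gamma(2+\gamma)}4v_\beta^2\Big).\end{aligned}\tag{10}$$

Fix a small $\delta>0$, independent of $d$. The *common noise* $(\ell,A,b,c,\beta)$ is a Brownian motion with covariance form $[\mathcal V(v)+\delta|v|^2]/d$ per unit time. The *private noise* consists of standard Brownian motions $B,B'$ and standard Gaussian vectors $Y_0,\omega_0$ in $\mathbb R^d$. These noises are independent of each other and of $\theta$.

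With $\hat Y=Y/\sqrt d$ and $\rho=(|Y|^2-d)/(2\sqrt d)$, consider for $0\le t\le T$ the Itô equations

$$\begin{gathered}dW=dA\,Y+\psi\,\big[\rho\,db+\hat Y(Y\cdot dc)+\rho\hat Y\,d\beta\big],\\ dY=dW+\sigma\,dB-\nu Y\,dt-d[W,\ell],\\ dR=R(\nu\,dt+d\ell),\quad R_0=1,\qquad d\omega=-\nu\omega\,dt+\sqrt{2\nu}\,dB'.\end{gathered}\tag{11}$$

Here $\sigma=\sigma_0(I-\varsigma\psi\hat Y\hat Y^T)$ with $0\le\varsigma<1$, and

$$\sigma_0^2=\gamma-6\delta,\qquad\sigma_0^2(1-\varsigma)^2=\sigma_0^2-\xi\gamma\wp/2,\qquad2\nu=\sigma_0^2+\xi+\delta=2-5\delta.$$

Such a $\varsigma$ exists because $\xi\wp<2$. The smooth cutoff $\psi(|\hat Y|^2)\in[0,1]$ equals 1 on a neighborhood of $[0,1]$. It vanishes soon enough for $\sigma$ to be uniformly invertible.

For small $\epsilon>0$, put $\bar\epsilon=\sqrt{1-\epsilon^2}$ and $X=\bar\epsilon Y+\epsilon\omega$. The trial particle $x=RX$ has no drift:

$$R^{-1}dx=\bar\epsilon\,(dW+\sigma\,dB)+X\,d\ell+\epsilon\sqrt{2\nu}\,dB'.\tag{12}$$

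Let $\mathsf E$ denote the average over the private noise alone, and set

$$\pi=e_1\cdot Y_0,\qquad\vartheta_t=\mathsf E[\pi\,\theta(x_t)],\qquad G=R\,\nabla\theta(x).$$

Then $\vartheta_t=\int\mu_t\theta$, where $\mu_t$ is a Schwartz function independent of $\theta$ and $\int|\mu_t|\le1$. Initially $\vartheta_0=\bar\epsilon\,\partial_1\theta_1(0)$. The $p$-th moment of a coordinate on the unit sphere is at least $[p/e(d+p)]^{p/2}$. Hence, by isotropy,

$$g(1)\le C\|\vartheta_0\|_p.\tag{13}$$

Until the end of the proof, $C$ may depend on $\xi,\wp,\alpha,h,\delta$, but not on $d,T,\epsilon$. We calculate with a Gaussian mollification of $\theta$, which preserves the hypothesis of (9), and remove it just before using (1).

We need some estimates for the trial flow. Call a quantity $O_*(a)$ if, for all fixed $k$ and $n$, its $L^k(\mathsf E)$ norm has $L^{nd}$ norm at most $C_{k,n}e^{C_{k,n}T}a$ over the common noise, uniformly in $t\le T$. Such bounds can be multiplied, by Hölder's inequality.

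Suppose $\mathcal W\ge0$ has drift at most $a_1\mathcal W+\mathsf e$ and variance rate at most $(a_2\mathcal W^2+\mathsf e^2)/d$. Itô's formula gives, for $n\ge2$,

$$\frac d{dt}\|\mathcal W\|_n^2\le\Big(2a_1+\frac{a_2n}d\Big)\|\mathcal W\|_n^2+2\|\mathcal W\|_n\|\mathsf e\|_n+\frac nd\|\mathsf e\|_n^2.\tag{14}$$

Apart from $dA\,Y+\sigma_0dB$, the noise in $dY$ has the form $\sqrt d\,F(\hat Y)$, where $F$ is compactly supported and linear in $(db,dc,d\beta,dB/\sqrt d)$. Differentiating (11), one sees that each component of the first or second derivative of the noise, along a unit tensor, has variance rate at most $C/d$. The whole second derivative has variance rate at most $C$.

Let $J_{s,t}=\partial Y_t/\partial Y_s$. We apply (14) to $|Je|^2$ and $|J^{-T}e|^2$, for $e$ in a $\frac12$-net of the unit sphere with at most $5^d$ points, and then to $|\nabla J|^2$. The result is

$$\big\|\,\|J_{s,t}\|+\|J_{s,t}^{-1}\|+|\nabla J_{s,t}|\,\big\|_{nd}\le C_ne^{C_n(t-s)}.\tag{15}$$

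Here the norm is over all the noise, and the bound is uniform in $Y_s$.

We also use two dimension-free Gaussian inequalities [11]. If $D$ is the derivative with respect to the private noise, or a part of it, and $D^*$ is its adjoint, then

$$\|F-\mathsf EF\|_{L^k(\mathsf E)}\le C_k\|DF\|_{L^k(\mathsf E)},\qquad\mathsf E|D^*F|^2\le\mathsf E|F|^2+\mathsf E|DF|^2.\tag{16}$$

By (15), $\|DY\|=O_*(1)$.

To locate the cloud, let $z$ solve the equation for $Y$ with $\psi=0$ and $z_0=Y_0$. Under $\mathsf E$ it is a centered Gaussian vector, whose covariance obeys $\|\Xi\|=O_*(1)$. By the choice of $\nu$, the process $\operatorname{tr}\Xi-d$ has drift $O(|\operatorname{tr}\Xi-d|+1)$. Its variance rate is at most $C\|\Xi\|^2$. It is therefore $O_*(\sqrt d)$ by the Burkholder inequality, and $|z|-\sqrt d=O_*(1)$.

Since $|\psi\rho|\le C(|Y-z|+||z|-\sqrt d|)$, inequality (14) applies to $\mathsf E|Y-z|^2$ and shows that it is $O_*(1)$. Now (16) gives, for any matrix $Q$ that does not depend on the private noise,

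$$\rho=O_*(1),\qquad QY=O_*(1)|Q|,\qquad Y\cdot QY-\mathsf E[Y\cdot QY]=O_*(1)|Q|.\tag{17}$$

These bounds are uniform in $Q$. It follows that $Q\cdot Y^{\otimes j}=O_*(\sqrt d)|Q|$ for tensors of rank $j=2,3$. (For $j=3$, split $Q(Y,Y,\cdot)$ into its mean and its fluctuation.) The same bounds hold for $X$.

The roughness of $\theta$ is handled by $\omega$. Let $G_k$ be the component of $G$ of Hermite degree $k$ in $\omega_t$. By Mehler's formula,

$$\Theta^2\equiv\sum_k\frac{\mathsf E|G_k|^2}{(k+1)(k+2)}=\int_0^1s\,\mathsf E\big|R\nabla\theta_{s\epsilon^2R^2}\big(R\bar\epsilon Y+R\epsilon\sqrt{1-s}\,\omega\big)\big|^2ds.$$

The hypothesis of (9) implies $g(\tau)^2\le1+1/\tau$. Therefore

$$\langle\Theta^p\rangle^{2/p}\le\epsilon^{-2}+R^2,\qquad|\mathsf E[F\cdot G]|^2\le\Theta^2\,\mathsf E\big[2|F|^2+4|\nabla_\omega F|^2+|\nabla_\omega^2F|^2\big].\tag{18}$$

If $F$ is a polynomial of bounded degree in $\omega$, the last average is at most $C\,\mathsf E|F|^2$.

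Let us now evaluate the quadratic form in (1) on $\mu_t$. Mark an independent copy of the private noise by a tilde, and write $\mathcal Q[\mathsf k]=\mathsf E\tilde{\mathsf E}[\pi\tilde\pi\,G\cdot\mathsf k\tilde G]$ for a matrix kernel $\mathsf k$. In this calculation $\rho=\rho(X)$. Put

$$q=\frac{|X-\tilde X|^2}{2d}=1+\frac{\rho+\tilde\rho}{\sqrt d}-\frac{X\cdot\tilde X}d,\qquad N=\frac{(X-\tilde X)(X-\tilde X)^T}d.$$

Then $2\mathcal K(x-\tilde x)=(2dR^2)^{\xi/2}\,\mathsf k$, with $\mathsf k=2q^{\xi/2}I+\xi\wp_dq^{-\gamma/2}N$.

Expand both powers of $q$ to second order in $q-1$. The remainder kernel is $O_*(\epsilon^{-10}d^{-3/2})$, together with its derivatives of order at most two in each of $\omega,\tilde\omega$. Indeed, $q-1$ and its derivatives are $O_*(d^{-1/2})$, while $N$ and its derivatives are $O_*(1)$. The Gaussian term $\epsilon\omega$ gives $q^{-5}=O_*(\epsilon^{-10})$. Applying (18) in both copies, we see that the remainder contributes $O_*(\epsilon^{-10}d^{-3/2})\Theta^2$.

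The polynomial terms factorize through the tensors

$$m_{ij}=\mathsf E[\pi\rho^i\,G\otimes X^{\otimes j}],\qquad l_{ij}=\mathsf E[\pi\rho^i(\hat X\cdot G)X^{\otimes j}].$$

For $P=\rho^i\tilde\rho^k(X\cdot\tilde X)^j$ we have $\mathcal Q[PI]=m_{ij}\cdot m_{kj}$ and

$$\mathcal Q[PN]=-l_{ij}\cdot l_{kj}+\frac{l_{i,j+1}\cdot m_{kj}+m_{ij}\cdot l_{k,j+1}}{\sqrt d}-\frac{m_{i,j+1}\cdot m_{k,j+1}^T}d,$$

where the transposition exchanges the index of $G$ with one index of $X$. By (17) and (18), these tensors are $O_*(1)\Theta$ for $j\le1$ and $O_*(\sqrt d)\Theta$ for $j=2,3$. Subtracting the mean of $X^{\otimes2}$ gives the sharper bound $|m_{02}|\le O_*(1)(\sqrt d\,|m_{00}|+\Theta)$, and likewise for $l_{02}$.

Set

$$m=m_{00},\qquad v_\ell=l_{00},\qquad(v_A,v_b,v_c,v_\beta)=d^{-1/2}(m_{01},m_{10},l_{01},l_{10}).$$

Let $\simeq$ denote equality up to $O_*(d^{-1})(|m|+|v|)\Theta+O_*(\epsilon^{-10}d^{-3/2})\Theta^2$. Then

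$$\begin{aligned}\mathcal Q[I]&=|m|^2,&\mathcal Q[N]&=2m\cdot v_c-v_\ell^2-\operatorname{tr}v_A^2,\\ \mathcal Q[(q-1)I]&=2m\cdot v_b-|v_A|^2,&\mathcal Q[(q-1)N]&\simeq|v_c|^2+2v_b\cdot v_c-2v_\ell v_\beta,\\ \mathcal Q[(q-1)^2I]&\simeq2|v_b|^2,&\mathcal Q[(q-1)^2N]&\simeq-2v_\beta^2.\end{aligned}$$

The Taylor coefficients are $2,\ \xi,\ -\xi\gamma/4$ for the first column, and $\xi\wp_d$ times $1,\ -\gamma/2,\ \gamma(2+\gamma)/8$ for the second. Summing, we find

$$\mathcal Q[\mathsf k]\simeq2|m|^2+2\xi\,m\cdot(v_b+\wp v_c)-\mathcal V(v).\tag{19}$$

This is the origin of (10).

We compare (19) with the evolution in the trial flow. Let $\mathsf a$ be the covariance rate of (12), and let $\langle\cdot\rangle$ now include the common noise. Apply Itô's formula to $\vartheta_t^p$, and use the homogeneity of $\theta$ to move one derivative in the drift onto $\vartheta^{p-1}$. We get

$$\frac d{dt}\langle\vartheta^p\rangle=-\frac{p(p-1)}2\langle\vartheta^{p-2}\mathcal B\rangle,\qquad\mathcal B=m\cdot\mathsf E[\pi\,\mathsf aG]-\mathcal V(v')-\delta|v'|^2.\tag{20}$$

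Here $v'_\ell=v_\ell$. The other components of $v'$ are those of $v$ with the modes evaluated at $Y$ instead of $X$, and with the factors $\bar\epsilon$ and $\psi$ of (11) and (12). From (10) and (17),

$$\mathsf a=2\nu I+\bar\epsilon^2\Big[\frac{2(\xi+\delta)}{\sqrt d}\rho(Y)I+(\xi\wp+\delta)\hat Y\hat Y^T\Big]+(\xi\wp+\delta)\hat X\hat X^T+\mathsf a',$$

where $\mathsf a'e=O_*(1/d)$ uniformly in the unit vector $e$. The choice of $\varsigma$ has cancelled the radial variance $\xi\gamma\wp/2$ produced by $c$.

We must show that replacing $Y$ by $X$ costs little, although $\Theta$ is of size $1/\epsilon$. Let $F(Y)$ be one of the modes $QY$, $\rho e$, $\hat Y(e\cdot Y)$, $\rho\hat Y$, with $|Q|=|e|=1$. By (17), $\nabla F$ and $\nabla^2F$ are $O_*(1)$, and

$$F(X)-F(Y)=\epsilon\,\nabla F(Y)\,\omega+O_*(\epsilon^2).$$

Integrate by parts first in $\omega$ and then in $Y_0$:

$$\epsilon\,\mathsf E[\pi\,(\nabla F\,\omega)\cdot G]=\epsilon^2\,\mathsf E[\pi\,\nabla F:\nabla_XG]=\frac{\epsilon^2}{\bar\epsilon}\,\mathsf E\big[D_{Y_0}^*\big(\pi\,\nabla F\,J_{0,t}^{-T}\big)\cdot G\big].$$

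By (15), (16) and (18), this is $O_*(\epsilon^2)\Theta$. Moreover, $1-\psi=O_*(d^{-n})$ for every $n$, by (17). Hence $v'-v=O_*(\epsilon^2d^{-1/2}+d^{-1})\Theta$, and the same replacement can be made in $\mathsf E[\pi\,\mathsf aG]$.

After these replacements, $\mathcal B$ differs from the right side of (19) by

$$-5\delta|m|^2+2\delta\,m\cdot(v_b+v_c)-\delta|v|^2\le-\frac\delta2\big(|m|^2+|v|^2\big).$$

This negative term absorbs the errors that are linear in $(m,v)$. Consequently

$$\mathcal B\le\mathcal Q[\mathsf k]+d^{-1}O_*\big(\epsilon^4+\epsilon^{-10}d^{-1/2}\big)\Theta^2.$$

Insert this in the integrated form of (20) and remove the mollification. By (1), $\langle\vartheta^{p-2}\mathcal Q[\mathsf k]\rangle\le C_d\,\chi(0)\langle R^\gamma\vartheta^{p-2}\rangle$. Since $p/d$ is bounded, Hölder's inequality and (18) give

$$\|\vartheta_0\|_p^2\le\|\vartheta_T\|_p^2+Ce^{CT}\big(\epsilon^2+\epsilon^{-12}d^{-1/2}\big)+C_{d,T}\,\chi(0).\tag{21}$$

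It remains to show that $\vartheta_T$ is small, and this is where (3) enters. Let $w=J_{0,t}e_1$, $w_r=\hat Y\cdot w$ and $w_\perp=w-w_r\hat Y$. Compressibility couples the radial and transverse parts of $w$, so we use the adapted norm

$$\mathcal N=\mathsf E\big[|w|^2+\tfrac\xi2w_r^2\big].$$

In computing $d\mathcal N$ we drop terms $O_*(d^{-1/2})$ from the drift and from the coefficients of the common noise. We may then put $\psi=|\hat Y|=1$. We may also drop every average $\mathsf E[\hat Y\otimes F]$ with $F=O_*(1)$, by (17). To this accuracy, $\mathcal N=\mathcal N_\perp+\mathcal N_r$, where

$$\mathcal N_\perp=\mathsf E|w_\perp|^2,\qquad\mathcal N_r=\varkappa\,\mathsf Ew_r^2,\qquad\varkappa=1+\xi/2.$$

The common noise in $dw$ is

$$dA\,w+w_r\,db+\hat Y(w\cdot dc)+w(\hat Y\cdot dc)+w_r\hat Y\,d\beta.$$

Up to $O(\delta)|w|^2$, the drift of $|w|^2$ is $-\gamma|w|^2+\xi\gamma w_r^2/2$, and that of $w_r^2$ is $-2\gamma w_r^2$. Therefore

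$$\tfrac12d\mathcal N=\big[-\tfrac\gamma2+O(\delta)\big]\mathcal N\,dt+\mathsf E[w_\perp w_\perp^T]:dA+\mathsf E[w_rw_\perp]\cdot(db+\varkappa\,dc)+\mathcal N_r\,d\beta.$$

By (10) and $\gamma=2(2-\varkappa)$, the variance rate of the right side, multiplied by $d$, is at most

$$\xi(1+\wp)\mathcal N_\perp^2+\xi\Big[\frac{2-\varkappa}\varkappa+\wp(4-\varkappa^2)\Big]\mathcal N_\perp\mathcal N_r+\frac{\xi\wp\gamma(2+\gamma)}4\mathcal N_r^2+O(\delta)\mathcal N^2.$$

The square bracket is at most $1+3\wp\le2(1+\wp)$, and $\wp\gamma(2+\gamma)/4\le1+\wp$. So the sum is at most $[\xi(1+\wp)+O(\delta)]\mathcal N^2$. The covariance rate with $d\ell$ is $-\xi\wp\gamma\mathcal N_r/2d$, which is nonpositive.

Thus (14) applies to $\mathcal W=\mathcal NR^{2h}$, with $\mathsf e=O_*(d^{-1/2})$ and

$$a_1=2h-\gamma+O(\delta),\qquad a_2=4\xi(1+\wp+\wp h^2)+O(\delta).$$

By (3), the assumption $h<Z(\alpha)/\alpha$ means exactly that

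$$2h-\gamma+\alpha\xi(1+\wp+\wp h^2)<0.$$

Choose $\alpha'>\alpha$ and $\delta>0$ so that $2a_1+a_2\alpha'/2<0$. Use (14) with $n=\alpha'd/2$, once as above and once with $h$ replaced by 0. For some $\Lambda>0$ and each fixed $T$ we obtain, uniformly in $t\le T$,

$$\big\|\mathcal N_t^{1/2}(1+R_t^h)\big\|_{\alpha'd}\le Ce^{-\Lambda t}+o(1),\qquad d\to\infty.\tag{22}$$

To pass from $w$ to $\vartheta_T$, write $\Phi=\theta(R_T\,\cdot)$ and $y=\bar\epsilon Y_T$. Integration by parts in $Y_0$, followed by Bismut's formula [11] in $B$, gives

$$\vartheta_T=\mathsf E[\pi\,\Phi_{\epsilon^2}(y)]=\mathsf E\Big[\Phi_{\epsilon^2}(y)\int_{T-1}^T\sigma^{-1}w\cdot dB\Big].$$

Hence

$$\vartheta_T^2\le C\,\mathsf E\operatorname{Var}\big(\Phi_{\epsilon^2}(y)\,\big|\,Y_{T-1}\big)\int_{T-1}^T\mathcal N_t\,dt.\tag{23}$$

Fix $Y_{T-1}$, and let $D$ and $\mathsf E$ refer to the increments of $B$ on $[T-1,T]$. Put

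$$\Sigma=\mathsf E[Dy\,Dy^T],\qquad\mathsf M=1+\|\Sigma^{-1}\|+\big(\mathsf E\|Dy\|^4+\mathsf E|D^2y|^4\big)^{1/4}.$$

We have $D_ty=\bar\epsilon J_{t,T}\sigma(Y_t)$ and $|\nabla\sigma|\le C$. By (15) and the convexity of matrix inversion, $\|\mathsf M\|_{nd}\le C_n$ *independently of $T$*.

Realize these increments as the endpoint of a Brownian motion in an auxiliary time $u\in[0,1]$. Let $y_u$ and $\mathsf A_u$ be the conditional means of $y$ and $Dy$ at time $u$. Then $y_u$ is a martingale with covariance rate $\mathsf A_u\mathsf A_u^T$. Applying (16) to $Dy$ gives $\mathsf E|\mathsf A_u\mathsf A_u^T-\Sigma|^2\le C\mathsf M^4$.

Let $\Phi_\Gamma$ be the convolution of $\Phi$ with the Gaussian of covariance $\Gamma=\epsilon^2I+(1-u)\Sigma$. Then

$$d\Phi_\Gamma(y_u)=\nabla\Phi_\Gamma\cdot dy_u+\tfrac12\nabla^2\Phi_\Gamma:(\mathsf A_u\mathsf A_u^T-\Sigma)\,du.$$

Since $\Gamma\ge sI$ with $s=\epsilon^2+(1-u)/\mathsf M$, (8) and the hypothesis of (9) bound the two derivatives of $\Phi_\Gamma$, in $L^p$ over $\theta$, by $C(1+R_T^h)s^{-1/2}$ and $C(1+R_T^h)s^{-1}$. By Minkowski's inequality, the square root of the conditional variance in (23) is at most $C\mathsf M^3(1+R_T^h)\ln(1/\epsilon)$ in that norm. Finally, Hölder's inequality over the common noise, with $\alpha'>\alpha$, and (22) give

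$$\|\vartheta_T\|_p\le C\ln(1/\epsilon)\,\big[e^{-\Lambda T}+o(1)\big].\tag{24}$$

Combine (13), (21) and (24) with $\epsilon=e^{-T^2}$. Take first $T$ large, so that $T^2e^{-\Lambda T}$ and $e^{CT}\epsilon^2$ are small, and then take $d$ large. This proves (9) and completes the proof of (4).

The bounds (4) also determine the probability of large increments. For $0<h<\gamma/2$, in the limit $r\to0$ followed by $d\to\infty$,

$$\operatorname{Prob}\big\{|\theta(r)-\theta(0)|>r^h\big\}=r^{\,d[\mathcal I(h)+o(1)]},$$

$$\mathcal I(h)=\sup_\alpha[Z(\alpha)-\alpha h]=\frac{\sqrt{(1+k\gamma^2/4)(1+kh^2)}-1-k\gamma h/2}{\xi\wp},\qquad k=\frac\wp{1+\wp}.\tag{25}$$

The upper estimate is Chebyshev's inequality. For the lower one, choose $\alpha<\alpha_c$ with $Z'(\alpha)=h-\Delta$, where $\Delta>0$ is small. Since $Z$ is strictly concave, comparison with neighboring orders shows that $S_{\alpha d}$ is dominated by increments between $r^h$ and $r^{h-2\Delta}$. Their probability is thus at least $S_{\alpha d}\,r^{-\alpha d(h-2\Delta)}/2$, and we let $\Delta\to0$.

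The spectrum (25) is a hyperbola. It becomes the log-normal parabola $(\gamma/2-h)^2/2\xi$ only at $\wp=0$. Its value at $h=0$ is the height of the plateau,

$$Z(\alpha_c)=\frac1{\xi\wp}\left[\sqrt{1+\frac{\wp\gamma^2}{4(1+\wp)}}-1\right],$$

which tends to the value $\gamma^2/8\xi$ of [6] as $\wp\to0$. Compressibility lowers both the plateau and the order at which it is reached. At the other end of the curve,

$$Z=\frac\gamma2\alpha-\frac\xi2\Big(1+\wp+\frac{\wp\gamma^2}4\Big)\alpha^2+O(\alpha^3).$$

For $\wp=0$ this reproduces the $n^2/d$ term of [3]. As $\xi\to0$ the bracket becomes $1+2\wp$, the factor found at first order in $\xi$ in [7,8].

In summary, the quadratic law of [3] continues to orders $p\sim d$ as the curve (3), and the random dilation of the particle cloud bends the parabola into an ellipse. The theorem gives only the leading order in $d$. It does not resolve the $O(1/d)$ anomaly at fixed $p$, and it does not decide whether $\zeta_p$ stays bounded as $p\to\infty$ at fixed $d$. Since $d_0$ has not been estimated, no quantitative claim is made for $d=3$.

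---

[1] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[2] M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52**, 4924 (1995); K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); B. Shraiman and E. Siggia, C. R. Acad. Sci. Paris **321**, 279 (1995).

[3] M. Chertkov and G. Falkovich, Phys. Rev. Lett. **76**, 2706 (1996).

[4] D. Bernard, K. Gawędzki and A. Kupiainen, Phys. Rev. E **54**, 2564 (1996); L. Ts. Adzhemyan, N. V. Antonov, V. A. Barinov, Yu. S. Kabrits and A. N. Vasil'ev, Phys. Rev. E **64**, 056306 (2001).

[5] M. Chertkov, Phys. Rev. E **55**, 2722 (1997).

[6] E. Balkovsky and V. Lebedev, Phys. Rev. E **58**, 5776 (1998).

[7] K. Gawędzki and M. Vergassola, Physica D **138**, 63 (2000).

[8] L. Ts. Adzhemyan and N. V. Antonov, Phys. Rev. E **58**, 7381 (1998); N. V. Antonov and J. Honkonen, Phys. Rev. E **63**, 036302 (2001).

[9] V. Hakulinen, Commun. Math. Phys. **235**, 1 (2003); T. D. Drivas, L. Galeati and U. Pappalettera, arXiv:2509.10211.

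[10] S. Armstrong and S. Zahedi, arXiv:2612.50939.

[11] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006); G. Pisier, Lecture Notes in Math. **1206**, 167 (1986); J.-M. Bismut, *Large Deviations and the Malliavin Calculus* (Birkhäuser, 1984).
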